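\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sN}{\mathsf{N}}
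\newcommand{\tM}{\widetilde{M}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tm}{\widetilde{m}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\Bx}{\mathrm{Box}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\title[Mirror symmetry for complete intersections in abelian varieties]{Hodge-theoretic mirror symmetry for complete intersections in abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hodge numbers of a tropically transverse complete intersection in an abelian variety are mirror to the orbifold Hodge numbers of the vanishing cycles of its Landau--Ginzburg mirror. This establishes the duality proposed by Gross--Katzarkov--Ruddat for the mirrors of Seidel and Abouzaid--Auroux--Katzarkov, in every dimension and codimension. In particular, it applies to every smooth ample divisor in an abelian variety. We also identify the Gauss--Manin connection of the mirror, together with its Hodge filtration, with the quantum connection on the whole cohomology of the complete intersection. Both results follow from computing the two sides by dual sheaves on a real torus.
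\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Mirror Calabi--Yau varieties $X$ and $\check X$ of dimension $n$ should satisfy $h^{p,q}(X)=h^{n-p,q}(\check X)$. Batyrev and Borisov \cite{BB} proved the stringy form of this identity for complete intersections in toric varieties. When $X$ is of general type, its mirror is expected to be a Landau--Ginzburg model $(Y,w)$, considered near one singular fibre of $w$; see Kapustin, Katzarkov, Orlov, and Yotov \cite{KKOY}. Gross, Katzarkov, and Ruddat \cite{GKR} proposed that the identity should then read
\begin{equation}\label{e:gkr}
h^{p,q}(X)=h^{n-p,q}(Y,w),
\end{equation}
where the right-hand side is defined by the Hodge filtration on the cohomology of the sheaf of vanishing cycles. They proved \eqref{e:gkr} for ample hypersurfaces of non-negative Kodaira dimension in smooth toric varieties, assuming that the mirror has a suitable crepant resolution. In their introduction they also anticipate extensions to orbifolds and to non-toric settings. Harder and Lee \cite{HL} have since proved a duality of irregular Hodge numbers for a large class of stacky Landau--Ginzburg models. Those models are again toric.

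Abelian varieties provide explicit mirrors beyond the toric setting. Seidel \cite{Sei} proposed that a curve of genus two, viewed in its Jacobian, is mirror to the total space of a degeneration of abelian surfaces. Abouzaid, Auroux, and Katzarkov \cite[\S 10]{AAK} derived such a mirror from the SYZ construction for hypersurfaces in abelian varieties of any dimension, and they give the corresponding recipe for several equations in \cite[\S 11]{AAK}. Kanazawa and Lau \cite{KL} obtained mirrors of the same kind, and describe them as a correspondence between a hypersurface and a perverse critical locus. Homological mirror symmetry for theta divisors has been studied in \cite{Can,HMS}, with the divisor as the complex side and $(Y,w)$ as the symplectic side. Such categorical statements do not by themselves determine the individual numbers in \eqref{e:gkr}; compare \cite[\S 1]{GKR}. To our knowledge, \eqref{e:gkr} has remained open for these mirrors once $n\geq 2$. For the Hodge theory of one-dimensional critical loci, see \cite{Rud}.

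In this paper we prove \eqref{e:gkr} for these mirrors, in all dimensions and codimensions, and we lift it to an isomorphism of filtered flat bundles. We allow $Y$ to be an orbifold, and the individual divisors need only be nef. The toric proofs do not apply here. The space $Y$ is only analytic and the potential is bounded, so there is no irregular Hodge filtration at infinity. The argument of \cite{GKR} uses the fact that the Hodge diamond of a toric hypersurface is supported on two lines, whereas here every $h^{p,q}(X)$ can be non-zero. For nef divisors even the Lefschetz hyperplane theorem fails.

\subsection{The mirror pairs and their cohomology}
We describe the construction briefly; the details are in Section \ref{s:pairs}. Let $M$ and $N$ be dual lattices of rank $g$, and let $\Gamma\subseteq N$ have finite index. For $0<|t|\ll1$, consider the complex torus $A_t=\Hom(M,\CC^*)/t^\Gamma$ and theta functions
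\[
\theta_i=\sum_{m\in R_i}t^{\nu_i(m)}x^m,\qquad R_i\subseteq M,\qquad i=1,\dots,k.
\]
These are sections of nef line bundles $L_i$, whose tensor product we assume to be ample. We call this a \emph{transverse theta datum} if each $\nu_i$ defines a triangulation and the $k$ tropical hypersurfaces meet transversally (Definition \ref{d:transverse}). The common zero locus $X\subseteq A_t$ is then smooth of dimension $n=g-k$, and $K_X$ is ample.

The functions $\nu_i$ also define an infinite simplicial fan in $M_\RR\oplus\RR^k$. The projection to $\RR^k$ gives regular functions $v_1,\dots,v_k$ on its toric variety. The mirror $Y$ is the quotient by $\Gamma$ of the region where all $|v_i|$ are small, and the potential is
\[
w=v_1+\dots+v_k.
\]
The critical locus of $w$ is compact. We write $H^*_\orb(Y,w)$ for the sum of the vanishing cohomologies of the twisted sectors of $Y$, with the shifts of Definition \ref{d:orb}, and we put
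\[
h^{p,q}_\orb(Y,w)=\dim\gr_F^pH^{p+q}_\orb(Y,w).
\]
If $k=1$ and $Y$ is smooth, this is the definition of \cite{GKR}.

\subsection{Hodge number duality}
Our first result is the identity \eqref{e:gkr}.

\begin{theorem}\label{t:main}
Let $X$ and $(Y,w)$ be attached to a transverse theta datum. Then $H^*_\orb(Y,w)$ is of Hodge--Tate type, and for all $p,q\in\ZZ$,
\[
h^{p,q}(X)=h^{n-p,q}_\orb(Y,w).
\]
\end{theorem}

For hypersurfaces, and more generally for divisors with proportional classes, the existence of such a datum is no restriction.

\begin{corollary}\label{c:ample}
Let $(A,L)$ be any polarized complex abelian variety. Let $X\subseteq A$ be a smooth complete intersection of divisors numerically equivalent to positive integer multiples of $L$. Then $X$ is deformation equivalent to the variety attached to a transverse theta datum, and Theorems \ref{t:main} and \ref{t:vhs} hold for $X$ and the mirror attached to that datum.
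\end{corollary}

\subsection{The quantum connection}
Let $s=(s_1,\dots,s_k)\in(\CC^*)^k$ and $w_s=\sum s_iv_i$. The groups $H^r_\orb(Y,w_s)$ form a variation of mixed Hodge structure over $(\CC^*)^k$, with underlying flat bundle $(\cH^r,\nabla)$. On the other side, $X$ contains no rational curves, so its quantum product is the cup product. Its quantum connection in the directions $c_1(L_i)$ is therefore
\[
\nabla^X=d+\sum_{i=1}^kc_1(L_i)\,\frac{ds_i}{s_i}.
\]

\begin{theorem}\label{t:vhs}
Let $X$ and $(Y,w)$ be attached to a transverse theta datum. For every $r$ there is an isomorphism of flat bundles on $(\CC^*)^k$,
\[
\Big(\bigoplus_{q-p=r-n}H^{p,q}(X)\otimes\cO,\ \nabla^X\Big)\cong(\cH^r,\nabla).
\]
It takes the sum of the terms with $p\leq n-a$ to $F^a$, and the sum of the terms with $p\geq n-a$ to $W_{2a}$.
\end{theorem}

The theorem includes the classes that do not come from the abelian variety. It implies that the monodromy of $w$ is unipotent, and that its logarithm has the same Jordan form as cup product with $c_1(K_X)$. We do not compare integral structures, and we do not treat the Gromov--Witten theory of $(Y,w)$.

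\subsection{Outline of the proofs}
The proofs consist of two comparison theorems and a combinatorial duality.

\subsubsection{Comparison results}
Each twisted sector of $Y$ is labelled by a lattice point $u$. We attach to $u$ two constructible sheaves, $\bF_u^\bullet$ and $\bG_u^\bullet$, on a covering of the real torus $N_\RR/\Gamma$. They are built from $\wedge^\bullet M$ and $\wedge^\bullet N$ respectively. For $u=0$, the first is the coefficient sheaf of tropical cohomology \cite{IKMZ}.

Theorem \ref{t:A} states that the sheaves $\bF_u^\bullet$ compute the Hodge cohomology of $X$. We degenerate $A_t$ to a union of toric varieties and replace the logarithmic forms on the limit of $X$ by a Koszul complex. On each stratum this complex is of the kind studied by Borisov and Mavlyutov \cite{BM}, and it splits into summands labelled by the points $u$.

Theorem \ref{t:B} states that the sheaves $\bG_u^\bullet$ compute the vanishing cohomology of $(Y,w)$. We push the vanishing cycles forward along the moment map. The resulting spectral sequence degenerates for reasons of weight, as in Totaro's computation of the homology of toric varieties \cite{Tot}. The monodromy is translation by a section of a torus fibration, as in Gross' description \cite{Gro}.

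\subsubsection{Combinatorial results}
Contraction with a volume form identifies $\bG_u^j$ with $\bF_u^{g-j}$ (Theorem \ref{t:trop}). The technique of computing both members of a mirror pair by sheaves on one polyhedral complex, graded by box elements and exchanged by this contraction, is due to Harder and Lee \cite[\S\S 4, 5]{HL} in the toric case. Theorem \ref{t:main} follows at once. Theorem \ref{t:vhs} then follows from Deligne's description of Hodge--Tate variations \cite{Del}.

\subsection{Structure of the article}
Section \ref{s:back} fixes notation and states the results from Hodge theory that we use. Section \ref{s:pairs} constructs the mirror pairs. In Section \ref{s:dual} we define the two sheaves, state the comparison theorems, and deduce the results above. The comparison theorems are proved in Sections \ref{s:A} and \ref{s:B}.

\section{Background}\label{s:back}

\subsection{Toric orbifolds}
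We refer to \cite{Ful} for toric varieties. A simplicial cone $\sigma$ will be identified with its set of primitive ray generators when this is convenient. We write $U_\sigma$, $O_\sigma$, and $V(\sigma)$ for the corresponding affine chart, orbit, and orbit closure. Our fans may be infinite.

A \emph{box element} of a simplicial fan $\Sigma$ is a lattice point
\[
u=\sum_{\rho\in\tau}\alpha_\rho\rho,\qquad \tau\in\Sigma,\quad 0<\alpha_\rho<1.
\]
We include $u=0$, and we write $\tau(u)=\tau$ and $\age(u)=\sum\alpha_\rho$. The set $\Bx$ of box elements labels the twisted sectors of the toric orbifold. The sector of $u$ has coarse space $V(\tau(u))$ and age $\age(u)$; see \cite{BCS}. Each lattice point of a cone $\sigma$ is uniquely the sum of a box element $u$ with $\tau(u)\subseteq\sigma$ and a non-negative integer combination of the generators of $\sigma$.

\subsection{Vanishing cycles}\label{s:van}
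For a regular function $f$ on a variety, put $\Phi_f=\phi_f\QQ[-1]$. There is a triangle
\[
\Phi_f\longrightarrow\QQ_{f^{-1}(0)}\longrightarrow\psi_f\QQ\xrightarrow{+1},
\]
so $\Phi_f=\QQ$ if $f$ vanishes identically. Topologically \cite[Exercise VIII.13]{KS},
\begin{equation}\label{e:half}
\Phi_f\cong(R\Gamma_{\{\re f\geq0\}}\QQ)|_{f^{-1}(0)}.
\end{equation}

By Saito \cite{Sai}, the triangle lifts to the derived category of mixed Hodge modules, compatibly with smooth pullback and proper direct image. The six operations lift as well. In particular, the spectral sequence of a filtration by closed subvarieties is a spectral sequence of mixed Hodge structures. A mixed Hodge module on a smooth variety whose perverse sheaf is a shifted local system is an admissible variation of mixed Hodge structure \cite[Theorem 3.27]{Sai}.

Suppose that an admissible variation has unipotent monodromy along a normal crossings divisor. Then its Hodge filtration extends to the canonical extension by subbundles, and induces the corresponding extension on each $\gr^W_j$; see \cite{Kas}.

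\subsection{Semistable degenerations}
Let $\pi:\cX\to\DD$ be a projective semistable family over a disc. On the central fibre we write
\[
\Omega^p_{X_0}=\Omega^p_{\cX/\DD}(\log X_0)|_{X_0}.
\]
By Steenbrink \cite{Ste} (see also \cite[Chapter 11]{PS}), the sheaves $R^q\pi_*\Omega^p_{\cX/\DD}(\log X_0)$ are locally free and commute with base change. Moreover, $H^q(X_0,\Omega^p_{X_0})$ is $\gr_F^p$ of the limit mixed Hodge structure on $H^{p+q}(X_t)$. We need the following consequence.

\begin{lemma}\label{l:rigid}
Let $\cL_1,\dots,\cL_k$ be line bundles on $\cX$. Regard $E_t=\bigoplus_{p,q}H^q(X_t,\Omega^p_{X_t})$ as a bigraded module over the polynomial ring in their first Chern classes. Then $E_t\cong E_0$ for small $t$.
\end{lemma}

\begin{proof}
After forgetting the gradings, all $E_t$ are isomorphic to one module $H$, the cohomology of a smooth fibre. For $t\neq0$ this follows from the Hodge decomposition and the flatness of the Chern classes. For $t=0$ it follows from Deligne's splitting of the limit mixed Hodge structure, on which the Chern classes act by morphisms of type $(1,1)$.

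The space $\Hom^{a,b}(E_0,E_t)$ of module maps of bidegree $(a,b)$ is the kernel of a linear map that depends holomorphically on $t$. Its dimension is therefore upper semicontinuous. The sum of these dimensions over $(a,b)$ is $\dim\Hom(H,H)$ for every $t$, so each of them is constant. Thus the spaces $\Hom^{0,0}(E_0,E_t)$ form a vector bundle. A local section through the identity of $E_0$ is invertible for small $t$.
\end{proof}

\subsection{Cellular sheaves}
A sheaf that is constructible for a regular cell complex is determined by its stalks on the open cells and by the generization maps from each cell to the cells containing it. If the support is compact, its cohomology is computed by the cellular cochain complex of the given decomposition or of any refinement \cite{Cur}. We use this on quotients of $N_\RR$ by lattices, where the cochains are the invariant cochains on $N_\RR$.

\section{Theta data and their mirror pairs}\label{s:pairs}

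Throughout, $M$ and $N$ are dual lattices of rank $g$, $1\leq k\leq g$, and $n=g-k$. We put $\tM=M\oplus\ZZ^k$ and denote the standard basis of $\ZZ^k$ by $e_1,\dots,e_k$.

\subsection{Theta data}

\begin{defn}
A \emph{theta datum} consists of a sublattice $\Gamma\subseteq N$ of finite index and, for each $i=1,\dots,k$:
\begin{enumerate}
\item a homomorphism $\lambda_i:\Gamma\to M$ such that $b_i(\gamma,\gamma')=\langle\lambda_i\gamma,\gamma'\rangle$ is symmetric and positive semidefinite;
\item a non-empty finite union $R_i\subseteq M$ of cosets of $\lambda_i(\Gamma)$;
\item functions $\nu_i:R_i\to\ZZ$ and $\beta_i:\Gamma\to\ZZ$ such that
\begin{equation}\label{e:quasi}
\nu_i(m+\lambda_i\gamma)=\nu_i(m)+\langle m,\gamma\rangle+\beta_i(\gamma).
\end{equation}
\end{enumerate}
We require $b=\sum b_i$ to be positive definite.
\end{defn}

Applying \eqref{e:quasi} twice shows that $\beta_i(\gamma)-\frac12b_i(\gamma,\gamma)$ is linear. Hence, on each coset of $\lambda_i(\Gamma)$, the function $\nu_i$ is quadratic with positive definite quadratic part. The series $\theta_i=\sum_{m\in R_i}t^{\nu_i(m)}x^m$ therefore converges on $\Hom(M,\CC^*)$ for $0<|t|<1$, and
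\[
\theta_i(t^\gamma x)=t^{-\beta_i(\gamma)}x^{-\lambda_i\gamma}\theta_i(x).
\]
So $\theta_i$ is a section of a line bundle $L_i$ on $A_t=\Hom(M,\CC^*)/t^\Gamma$. The bundle $\bigotimes L_i$ is ample because $b$ is positive definite. We put $X_t=\{\theta_1=\dots=\theta_k=0\}$, and $X=X_t$ for a sufficiently small $t\neq0$.

Call $\rho=(m,e_i)\in\tM$ with $m\in R_i$ a vector of \emph{type} $i$, and put $\nu(\rho)=\nu_i(m)$. For $\xi\in N_\RR$ define
\[
\varphi_i(\xi)=\min_{m\in R_i}\big(\nu_i(m)+\langle m,\xi\rangle\big),\qquad
\ell_\rho(\xi)=\nu_i(m)+\langle m,\xi\rangle-\varphi_i(\xi)\geq0.
\]
On a bounded subset of $N_\RR$ only finitely many terms attain the minimum. Let $\sigma(\xi)$ be the set of all $\rho$, of all types, with $\ell_\rho(\xi)=0$.

\begin{defn}\label{d:transverse}
The theta datum is \emph{transverse} if $\sigma(\xi)$ is linearly independent for every $\xi\in N_\RR$.
\end{defn}

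We assume transversality from now on. We do not assume that $\sigma(\xi)$ is part of a basis of $\tM$.

\begin{remark}\label{r:scale}
For a positive integer $c$, we may replace $(\Gamma,\lambda_i,\nu_i)$ by $(c\Gamma,\lambda_i/c,c\nu_i)$. This \emph{rescaling} amounts to the base change $t\mapsto t^c$. It dilates $N_\RR$ by $c$, and it changes neither the fan nor the mirror defined below.
\end{remark}

\subsection{The fan and the tropical decomposition}
Let $\Sigma$ be the set of cones generated by subsets of the sets $\sigma(\xi)$. For $\sigma\in\Sigma$, let $\sigma_i$ be its set of generators of type $i$. We call $\sigma$ \emph{full} if every $\sigma_i$ is non-empty. Let $M_{\sigma,i}\subseteq M_\QQ$ be spanned by the differences of elements of $\sigma_i$. By transversality these subspaces are independent, and we put
\[
M_{\sigma,K}=\bigoplus_{i\in K}M_{\sigma,i}\quad\text{for }K\subseteq\{1,\dots,k\},\qquad M_\sigma=\bigoplus_{i=1}^kM_{\sigma,i}.
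\]
Put $P_\sigma=\{\xi\mid\sigma\subseteq\sigma(\xi)\}$. The group $\Gamma$ acts on $N_\RR$ by $\xi\mapsto\xi-\gamma$, and on $\tM$ by
\[
\gamma(m,a)=\Big(m+\sum a_i\lambda_i\gamma,\ a\Big).
\]
It fixes $M$ pointwise, and \eqref{e:quasi} gives $\gamma\sigma(\xi)=\sigma(\xi-\gamma)$.

\begin{lemma}\label{l:fan}
The set $\Sigma$ is a $\Gamma$-invariant simplicial fan. The sets $P_\sigma$, for $\sigma$ full, form a $\Gamma$-invariant decomposition $\mathcal P$ of $N_\RR$ into rational polytopes. The relative interior of $P_\sigma$ is $\{\xi\mid\sigma(\xi)=\sigma\}$, its tangent space is $M_\sigma^\perp$, and its normal fan is the fan of $V(\sigma)$.
\end{lemma}

\begin{proof}
If $(m,a)=\sum\alpha_\rho\rho$, then
\begin{equation}\label{e:ell}
\sum\alpha_\rho\ell_\rho(\xi)=\sum\alpha_\rho\nu(\rho)+\langle m,\xi\rangle-\sum a_i\varphi_i(\xi).
\end{equation}
Take two non-negative expressions $\alpha,\alpha'$ for the same vector, supported in $\sigma(\xi)$ and $\sigma(\xi')$. The corresponding functions \eqref{e:ell} differ by a constant, and both have minimum $0$. They are thus equal. So $\alpha'$ is supported in $\sigma(\xi)$, and $\alpha=\alpha'$. This proves that $\Sigma$ is a fan.

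Let $\sigma\subseteq\sigma(\xi)$ be full. Near $\xi$, only the terms in $\sigma(\xi)$ affect the minima. Hence $P_\sigma$ is cut out near $\xi$, inside $\xi+M_\sigma^\perp$, by the inequalities $\ell_\rho\geq0$ with $\rho\in\sigma(\xi)\setminus\sigma$. Their linear parts are the images of these $\rho$ in $\tM_\QQ/\mathrm{span}(\sigma)=M_\QQ/M_\sigma$, and are independent. This gives the assertions on interiors, tangent spaces, and normal fans.

Finally, $\sum\varphi_i$ is affine on $P_\sigma$, while $\sum\varphi_i(\xi)+\frac12b(\xi,\xi)$ is the sum of a linear function and a periodic one. So the closed convex set $P_\sigma$ contains no ray, and is bounded.
\end{proof}

\subsection{The Landau--Ginzburg model}
Let $\tY$ be the toric variety of $\Sigma$. The $k$ coordinates on $\ZZ^k$ define regular functions $v_1,\dots,v_k$ on $\tY$. Their common zero locus $\tY_0$ is the union of the orbits $O_\sigma$ with $\sigma$ full.

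Fix any homomorphism $\kappa:\Gamma\to M\otimes\CC^*$. Let $\gamma$ act on $\tY$ by the toric automorphism defined above, followed by translation by $\kappa(\gamma)$. This action preserves each $v_i$ and commutes with $M\otimes\CC^*$. The parameter $\kappa$ is mirror to a K\"ahler class, and our results do not depend on it.

The quotient in the next lemma is a form of Mumford's construction \cite{Mum,EGS}. We include a proof because the $b_i$ are only semidefinite.

\begin{lemma}
For small $\varepsilon>0$, the action of $\Gamma$ on $\tY^\circ=\{|v_i|<\varepsilon\text{ for all }i\}$ is free and properly discontinuous.
\end{lemma}

\begin{proof}
Fix $m_i\in R_i$. Applying \eqref{e:quasi} to $\gamma\in\ker\lambda_i$ gives $R_i\subseteq m_i+\lambda_i(N_\RR)$. For $y\in\tY^\circ$ in the open torus, write $-\log|y|=(\eta,a)\in M_\RR\oplus\RR^k$, and put
\[
\lambda_a=\sum a_i\lambda_i,\qquad \zeta(y)=\lambda_a^{-1}\Big(\eta-\sum a_im_i\Big)\in N_\RR.
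\]
Then $\zeta(\gamma y)-\zeta(y)=\gamma-\lambda_a^{-1}\log|\kappa(\gamma)|$. This has norm at least $\|\gamma\|/2$ when $\varepsilon$ is small. Since the torus is dense and $\Gamma$ is torsion free, it suffices to show that $\zeta$ is bounded near each point of $\tY^\circ$.

Near such a point, $(\eta,a)$ stays at bounded distance from one cone of $\Sigma$, and each $a_i$ is at least $-\log\varepsilon$. Since $\sum\lambda_i$ is invertible, it follows that $\eta-\sum a_im_i=\sum a_i\lambda_i(\xi_i)$ with bounded $\xi_i\in N_\RR$. Write $b_i=\sum_jh_{ij}^2$ with real linear forms $h_{ij}$. Then $\zeta(y)$ is the least squares solution, with weights $a_i$, of the system $h_{ij}(\zeta)=h_{ij}(\xi_i)$. By Cramer's rule and the Cauchy--Binet formula, it is a convex combination of the solutions of the non-singular $g\times g$ subsystems. These solutions are bounded.
\end{proof}

\begin{defn}
The \emph{mirror} of $X$ is the orbifold $Y=\tY^\circ/\Gamma$ with the potential $w=v_1+\dots+v_k$.
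\end{defn}

For $k=1$ and $\Sigma$ unimodular, this is the complex analytic version of the mirror in \cite[\S 10]{AAK}, up to the sign of $w$.

\subsection{Orbifold vanishing cohomology}\label{s:orb}
Let $u=(m,a)\in\Bx$. Then $\age(u)=\sum a_i$ is an integer. Put
\[
I(u)=\{i\mid a_i>0\},\qquad J(u)=\{i\mid a_i=0\}.
\]
Thus $I(u)$ is the set of types that occur in $\tau(u)$. The stabilizer of $u$ is
\[
\Gamma_u=\ker\Big(\sum a_i\lambda_i\Big)=\bigcap_{i\in I(u)}\ker\lambda_i .
\]
The twisted sectors of $Y$ are labelled by the finite set $\Bx/\Gamma$, and their coarse spaces are
\[
Y_u=(V(\tau(u))\cap\tY^\circ)/\Gamma_u .
\]
The subspace $Y_{u,0}=(V(\tau(u))\cap\tY_0)/\Gamma_u$ is compact by Lemma \ref{l:fan}. When $u$ is fixed, we write simply $\tau$, $I$, and $J$.

We shall use the following charts. Let $\sigma\supseteq\tau$ be full, and choose a complement $M'$ of $M\cap M_\sigma$ in $M$. Then $\tM=(\tM\cap\mathrm{span}\,\sigma)\oplus M'$, and therefore
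\begin{equation}\label{e:chart}
U_\sigma\cap V(\tau)=(\CC^{\sigma\setminus\tau}/G_\sigma)\times O_\sigma,\qquad
w=\sum_{i\in J}v_i,\qquad v_i=\prod_{\rho\in\sigma_i}z_\rho\quad(i\in J).
\end{equation}
Here $O_\sigma\cong M'\otimes\CC^*$, and $G_\sigma\subseteq(\CC^*)^\sigma$ is finite. The group $G_\sigma$ lies in the connected subtorus defined by $\prod_{\rho\in\sigma_i}z_\rho=1$ for all $i$. So it acts trivially on the cohomology of any subset defined by conditions on the $v_i$, and on the stalk of $\Phi_w$ at the origin.

Let $\Phi_u$ be the complex $\Phi_w$ on $V(\tau)$. It is supported in $\tY_0$. Indeed, if $v_i\neq0$ at a point, then the vector field of the one-parameter subgroup $e_i$ sends $w$ to $v_i\neq0$, so $w$ is locally the projection from a product.

For a suitable subgroup $\Gamma'\subseteq\Gamma$ of finite index, each chart $U_\sigma\cap\tY_0$ is disjoint from its non-trivial $\Gamma'$-translates. Then $\tY_0/\Gamma'$ is a complete algebraic variety glued from these charts, and the same holds for each sector. The complexes $\Phi_u$ are shifts of mixed Hodge modules, which glue along the same charts. Taking invariants under the remaining finite group gives a mixed Hodge structure on $H^*(Y_{u,0},\Phi_u)$. We suppress this passage to invariants below.

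\begin{defn}\label{d:orb}
The \emph{orbifold vanishing cohomology} of $(Y,w)$ is
\[
H^r_\orb(Y,w)=\bigoplus_{u\in\Bx/\Gamma}H^{r+2k-2\age(u)}(Y_{u,0},\Phi_u)\big(k-\age(u)\big).
\]
\end{defn}

The shift by $k$ is chosen so that the singularity $z_1z_1'+\dots+z_kz_k'$ contributes the cohomology of a point.

Now let $s\in(\CC^*)^k\subseteq\tM\otimes\CC^*$, so that $w_s(y)=w(s\cdot y)$. Apply the construction above to the function $(y,s)\mapsto w_s(y)$ on $V(\tau)\times(\CC^*)^k$. The automorphism $(y,s)\mapsto(s\cdot y,s)$ shows that the resulting complex restricts to $\Phi_{w_s}$ over each $s$. By \eqref{e:chart}, its restriction to $O_\sigma\times(\CC^*)^k$ is pulled back from a complex on $(\CC^*)^k$ with locally constant cohomology. Hence its direct images from $Y_{u,0}\times(\CC^*)^k$ to $(\CC^*)^k$ are local systems. By Section \ref{s:van}, the groups $H^r_\orb(Y,w_s)$ form an admissible variation of mixed Hodge structure $\cH^r$.

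\section{Tropical and geometric duality}\label{s:dual}

\subsection{Two sheaves for each twisted sector}\label{s:sheaves}
For a full cone $\sigma$ and $K\subseteq\{1,\dots,k\}$, define the graded ideal
\[
D^\bullet_K(\sigma)=\det(M_{\sigma,K})\wedge(\wedge^\bullet M_\QQ)\subseteq\wedge^\bullet M_\QQ,
\]
graded by the degree in $\wedge^\bullet M_\QQ$. If $\sigma'\subseteq\sigma$, then $D^\bullet_K(\sigma)\subseteq D^\bullet_K(\sigma')$ and $M_{\sigma,K}^\perp\subseteq M_{\sigma',K}^\perp$.

\begin{defn}\label{d:sheaves}
Let $u\in\Bx$. The sheaves $\bF_u^j$ and $\bG_u^j$ on $N_\RR$ are constructible for $\mathcal P$ and supported on $P_{\tau}$. For a full cone $\sigma\supseteq\tau$, their stalks on the interior of $P_\sigma$ are
\[
\bF_u^j(\sigma)=D_I^j(\sigma)\Big/\sum_{i\in J}D^j_{I\cup\{i\}}(\sigma),\qquad
\bG_u^j(\sigma)=\wedge^jM_{\sigma,I}^\perp\Big/\sum_{i\in J}\wedge^jM_{\sigma,I\cup\{i\}}^\perp .
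\]
The generization maps are induced by the inclusions above.
\end{defn}

Both sheaves are $\Gamma_u$-equivariant, with $\Gamma_u$ acting trivially on $M$ and $N$. They descend to compactly supported sheaves on $B_u=N_\RR/\Gamma_u$. We define
\begin{align*}
\sH^{p,q}&=\bigoplus_{u\in\Bx/\Gamma}H^{q+|I(u)|-\age(u)}\big(B_u,\bF_u^{\,p+\age(u)}\big)\otimes\CC,\\
\check\sH^{p,q}&=\bigoplus_{u\in\Bx/\Gamma}H^{q+|I(u)|-\age(u)}\big(B_u,\bG_u^{\,p+k-\age(u)}\big)\otimes\CC.
\end{align*}

An element $m\in M$ acts on $\bF_u^\bullet$ by the wedge product, and on $\bG_u^\bullet$ by the contraction $\iota_m$. Choose a basis $m_1,\dots,m_g$ of $M$ and write $\lambda_i=\sum_j\lambda_{ij}m_j$. Each $\lambda_{ij}\in\Hom(\Gamma,\ZZ)$ defines a class in $H^1(B_u,\ZZ)$. We obtain operators
\[
\sL_i=\sum_j\lambda_{ij}\cup(m_j\wedge-):\sH^{p,q}\to\sH^{p+1,q+1},\qquad
\check\sL_i=\sum_j\lambda_{ij}\cup\iota_{m_j}:\check\sH^{p,q}\to\check\sH^{p-1,q+1}.
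\]

\begin{remark}\label{r:signs}
These operators preserve $u$ and move $(p,q)$ along lines. Suppose that they are multiplied by non-zero constants that depend on $(u,p,q)$ but not on $i$. Rescaling the summands successively along each line removes the constants. We therefore ignore such constants, and in particular signs and powers of $2\pi\sqrt{-1}$, when comparing operators.
\end{remark}

\subsection{Tropical duality}

\begin{theorem}\label{t:trop}
There are isomorphisms $\bG_u^j\cong\bF_u^{g-j}$. They induce isomorphisms $\check\sH^{n-p,q}\cong\sH^{p,q}$ that take $\check\sL_i$ to $\sL_i$.
\end{theorem}

\begin{proof}
Contraction with a generator of $\wedge^gM$ gives an isomorphism $\wedge^jN_\QQ\to\wedge^{g-j}M_\QQ$. For a subspace $E\subseteq M_\QQ$, it takes $\wedge^\bullet E^\perp$ onto $\det(E)\wedge(\wedge^\bullet M_\QQ)$, as one sees in a basis adapted to $E$; compare \cite[\S 2.5]{HL}. It takes $\iota_m$ to $m\wedge-$, up to a sign depending only on $j$. The isomorphism is independent of $\sigma$, so it identifies the two equivariant sheaves. Finally,
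\[
(n-p)+k-\age(u)=g-(p+\age(u)).\qedhere
\]
\end{proof}

\subsection{Geometric duality}
The following comparison theorems are proved in Sections \ref{s:A} and \ref{s:B}.

\begin{theorem}\label{t:A}
The variety $X$ is smooth of dimension $n$. There are isomorphisms $H^{p,q}(X)\cong\sH^{p,q}$ that take cup product with $c_1(L_i)$ to $\sL_i$.
\end{theorem}

\begin{theorem}\label{t:B}
The mixed Hodge structure $H^*_\orb(Y,w)$ is of Hodge--Tate type. The monodromy around $s_i=0$ is unipotent, and its logarithm $\sN_i$ maps $W_{2p}$ to $W_{2p-2}$. There are isomorphisms
\[
\gr^W_{2p}H^{p+q}_\orb(Y,w)\otimes\CC\cong\check\sH^{p,q}
\]
that take the map induced by $\sN_i$ to $\check\sL_i$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
For a Hodge--Tate structure, $\dim\gr^p_F=\dim\gr^W_{2p}$. Theorems \ref{t:A}, \ref{t:trop}, and \ref{t:B} therefore give
\[
h^{p,q}(X)=\dim\sH^{p,q}=\dim\check\sH^{n-p,q}=h^{n-p,q}_\orb(Y,w).\qedhere
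\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vhs}]
By Theorem \ref{t:B}, the variation $\cH^r$ is of Hodge--Tate type at $s=(1,\dots,1)$, hence everywhere, and each $\gr^W_{2a}\cH^r$ is a constant variation. Put $\mathcal I^a=F^a\cap W_{2a}$. Then $\cH^r=\bigoplus\mathcal I^a$, and the isomorphisms $\mathcal I^a\cong\gr^W_{2a}\cH^r$ trivialize $\cH^r$.

The connection preserves $W$ and satisfies Griffiths transversality. So it maps $\mathcal I^a$ to $(\mathcal I^a\oplus\mathcal I^{a-1})\otimes\Omega^1$. In our trivialization it is thus $d+\Theta$, where $\Theta$ lowers $a$ by one.

By admissibility, $F$ extends to the canonical extension over $(\mathbb P^1)^k$ and still induces the filtration of type $(a,a)$ on $\gr^W_{2a}$. Hence the decomposition and the trivialization extend over $(\mathbb P^1)^k$. It follows that $\Theta$ has logarithmic poles, so that $\Theta=\sum\Theta_i\,ds_i/s_i$ with constant $\Theta_i$. The monodromy around $s_i=0$ is then $\exp(-2\pi\sqrt{-1}\,\Theta_i)$. Thus $\Theta_i$ is a fixed multiple of the map induced by $\sN_i$ on $\gr^W$.

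Theorems \ref{t:B}, \ref{t:trop}, and \ref{t:A}, together with Remark \ref{r:signs}, now identify $\gr^W_{2a}$ with $H^{n-a,r-a}(X)$ and $\Theta_i$ with $c_1(L_i)$.
\end{proof}

\subsection{Ample divisors and examples}

\begin{proof}[Proof of Corollary \ref{c:ample}]
Let $L$ have type $(\delta_1,\dots,\delta_g)$, and let the divisors have classes $d_ic_1(L)$. Choose a sublattice $\Lambda\subseteq M$ with elementary divisors $\delta_1,\dots,\delta_g$. Choose a positive definite symmetric map $Q:M\to N$ for which all Delaunay cells of $\Lambda$ are simplices. One may take a multiple of the form $\sum x_j^2+\sum_{j<j'}(x_j-x_{j'})^2$ in a basis of $\Lambda$. For $\xi_1,\dots,\xi_k\in N_\QQ$, put
\[
\Gamma=Q(\Lambda),\qquad\lambda_i=d_iQ^{-1},\qquad R_i=d_i\Lambda,\qquad
\nu_i(m)=\frac{\langle m,Qm\rangle}{2d_i}+\langle m,\xi_i\rangle.
\]
These satisfy \eqref{e:quasi}. The values of $\nu_i$ have bounded denominators, so they become integers after rescaling.

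The decomposition of $N_\RR$ defined by $\varphi_i$ is the Voronoi decomposition of $\Gamma$, translated by $-\xi_i$. The set $\sigma(\xi)_i$ is the vertex set of a dilated Delaunay simplex. So the datum is transverse as soon as the cells of these $k$ translates meet transversally. For $(\xi_1,\dots,\xi_k)$ in a bounded set, this fails only on finitely many proper affine subspaces. We choose a rational point outside them.

On $H_1(A_t,\ZZ)=N\oplus\Gamma$, the class $c_1(L_i)$ is the alternating form determined by $\lambda_i$. It is therefore $d_i$ times a polarization of the same type as $L$. Now consider marked polarized abelian varieties of this type, together with $k$ divisors in the given numerical classes. They are parametrized by a connected complex manifold: over Siegel space, take $k$ copies of the relative Picard variety and then the projective bundles of sections. The smooth complete intersections form the complement of a proper analytic subset, which is again connected. Hence $X$ and $X_t$ are deformation equivalent and have the same Hodge numbers.

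By the hard Lefschetz theorem, these numbers determine $H^*(X)$ as a bigraded module over $\CC[c_1(L)]$. So both theorems pass from $X_t$ to $X$.
\end{proof}

\begin{example}
Take $g=2$, $k=d_1=1$, and a polarization of type $(1,d)$ in this construction. Then $X$ is a curve of genus $d+1$, and $\mathcal P$ is a hexagonal tiling. The sheaves $\bF_0^\bullet$ are supported on a graph with two vertices and three edges. They contribute $1,2,2,1$ to $h^{0,0},h^{1,0},h^{0,1},h^{1,1}$. For $d=1$ there are no other sectors, and $Y$ is Seidel's mirror.

In general, the box elements of age one correspond to the $d-1$ non-zero classes in $M/\Lambda$. Each contributes $1$ to $h^{1,0}$. If it lies on an edge of the triangulation, it also contributes $1$ to $h^{0,1}$. If it lies inside a triangle, that contribution comes from the inverse box element, which has age two. The total is $h^{1,0}=h^{0,1}=d+1$, so the twisted sectors cannot be omitted from Theorem \ref{t:main}.
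\end{example}

\begin{example}
A direct sum of transverse theta data is transverse. Three copies of the case $d=1$ above give a product of three curves of genus two in an abelian sixfold. Here the $L_i$ are nef but not ample, and $h^{2,0}(X)=12$ while $h^{2,0}(A_t)=15$. The Lefschetz hyperplane theorem thus fails for $X$, although Theorems \ref{t:main} and \ref{t:vhs} apply.
\end{example}

\section{The cohomology of the complete intersection}\label{s:A}

In this section we prove Theorem \ref{t:A}.

\subsection{A semistable model}
First subdivide $\mathcal P$ barycentrically until it descends to a simplicial complex on $N_\RR/\Gamma$. By \cite[Chapter III, Theorem 4.1]{KKMS}, a compact integral polyhedral complex has a projective unimodular triangulation after a suitable dilation. So, after rescaling, $\mathcal P$ has a $\Gamma$-invariant projective refinement $\mathcal T$ into unimodular lattice simplices, which descends to a simplicial complex.

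Let $\widetilde\cA$ be the subset $\{|t|<1\}$ of the toric manifold whose fan is the cone over $\mathcal T\times\{1\}\subseteq N_\RR\oplus\RR$. Mumford's construction \cite{Mum,EGS} gives a projective semistable family $\cA=\widetilde\cA/\Gamma\to\DD$ with smooth fibres $A_t$. The closed strata of $A_0$ are complete toric manifolds $A_\Delta$, one for each simplex $\Delta$ of $\mathcal T/\Gamma$. We write $\sigma(\Delta)$ for the cone $\sigma(\xi)$, where $\xi$ is in the relative interior of $\Delta$.

Introduce variables $y_1,\dots,y_k$, and extend $\nu$ linearly over each cone of $\Sigma$. For a lattice point $\tm=(m,a)$ in the support of $\Sigma$, put
\[
[\tm]=t^{\nu(\tm)}x^my^a .
\]
The exponent $\nu(\tm)$ is an integer, as one sees by evaluating \eqref{e:ell} at a vertex of $\mathcal P$ where the left-hand side vanishes. If $\tm$ and $\tm'$ lie in a common cone, then $[\tm][\tm']=[\tm+\tm']$. Let $\gamma$ act by
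\begin{equation}\label{e:action}
x^m\longmapsto t^{\langle m,\gamma\rangle}x^m,\qquad y_i\longmapsto t^{\beta_i(\gamma)}x^{\lambda_i\gamma}y_i .
\end{equation}
By \eqref{e:quasi}, it takes $[\tm]$ to $[\gamma\tm]$.

Let $\cL_i$ be the $\cO_{\widetilde\cA}$-module generated by the monomials $[\rho]$ of type $i$. On the affine chart of $\Delta$ it is freely generated by any $[\rho]$ with $\rho\in\sigma(\Delta)_i$. It descends to a line bundle on $\cA$ that extends $L_i$. The sum of all $[\rho]$ of type $i$ is the invariant section $\theta_iy_i$. In each chart this is a series of regular monomials that converges locally uniformly where $t\neq0$. By the maximum principle it also converges along $t=0$.

Let $\cX\subseteq\cA$ be the common zero locus of these sections. We identify $\Omega^1_{\cA/\DD}(\log A_0)$ with $M\otimes\cO_\cA$ by $m\mapsto d\log x^m$.

\begin{lemma}\label{l:smooth}
After shrinking $\DD$, the family $\cX\to\DD$ is semistable of relative dimension $n$. The differentials of local equations $f_1,\dots,f_k$ of the $k$ divisors are linearly independent in $M\otimes\cO_\cA$ at each point of $X_0$.
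\end{lemma}

\begin{proof}
Take a point of $X_0$ in the open orbit of $A_\Delta$, and put $\sigma=\sigma(\Delta)$. Choose $\rho_i\in\sigma_i$, so that $f_i=\sum[\rho]/[\rho_i]$, summed over all $\rho$ of type $i$. The term of $\rho$ is non-zero at the point exactly when $\rho\in\sigma_i$. Since $f_i$ vanishes there, $|\sigma_i|\geq2$. Hence, at this point,
\[
df_i=\sum_{\rho\in\sigma_i}\frac{[\rho]}{[\rho_i]}\,(\rho-\rho_i)
\]
is a non-zero element of $M_{\sigma,i}\otimes\CC$. These $k$ vectors are independent.

Since $M_\sigma$ annihilates the tangent space of $\Delta$, they are also the differentials of the restrictions of the $f_i$ to the orbit. So the $f_i$, together with the equations of the components of $A_0$ through the point, are part of a coordinate system. The claim follows because $\cA\to\DD$ is proper.
\end{proof}

For $a\in\ZZ^k_{\geq0}$, write $\cL^a=\bigotimes\cL_i^{a_i}$ and $|a|=\sum a_i$.

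\begin{lemma}\label{l:sections}
The bundle $\cL^a|_{A_\Delta}$ has no higher cohomology. Its sections have as a basis the monomials $[\tm]$ with $\tm=(m,a)$ in the cone $\sigma(\Delta)$. The other monomials $[(m,a)]$ vanish on $A_\Delta$.
\end{lemma}

\begin{proof}
The order of $[\tm]$, as a section of $\cL^a$, along the component attached to a vertex $\xi$ is the right-hand side of \eqref{e:ell}. This function is non-negative and affine on $\Delta$. It vanishes on $\Delta$ exactly when $\tm$ lies in the cone $\sigma(\Delta)$. This proves the last assertion.

In particular, $\cL_i|_{A_\Delta}$ is generated by the torus eigensections $[\rho]$ with $\rho\in\sigma(\Delta)_i$. So $\cL^a|_{A_\Delta}$ is globally generated, with polytope $\sum a_i\,\mathrm{Conv}(\sigma(\Delta)_i)$. This polytope is the slice of the cone $\sigma(\Delta)$ over $a$. The other assertions are now standard \cite[\S\S 3.4, 3.5]{Ful}.
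\end{proof}

\subsection{A Koszul resolution}
Consider the total space of $\bigoplus\cL_i^{-1}$, with the function
\[
\vartheta=\sum_i\theta_iy_i=\sum_\rho[\rho].
\]
Take the relative forms on this space that are polynomial along the fibres and have logarithmic poles along $t=0$. Restrict them to $t=0$ and push them forward to $A_0$. The result is graded by the weight $a\in\ZZ_{\geq0}^k$ for scaling the fibres.

Identify $(m,a)\in\tM$ with $d\log(x^my^a)$. If $\eta_i=[\rho_i]$ is a local fibre coordinate, then $d\eta_i=\eta_i\otimes\rho_i$. Hence the $r$-forms of weight $a$ are
\[
\Omega^r_a=\cL^a|_{A_0}\otimes\wedge^r\tM_a,\qquad \tM_a=M_\CC\oplus\bigoplus_{a_i>0}\CC e_i .
\]
This formula holds on the $\Gamma$-cover of $A_0$, and $\Gamma$ acts on $\tM_a$ by the action of Section \ref{s:pairs}. The operator $\delta=d\vartheta\wedge-$ raises both $r$ and $|a|$ by one. For each $p$ we thus obtain a bounded complex of vector bundles on $A_0$,
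\[
\mathcal C_p^r=\bigoplus_{|a|=r-p-k}\Omega_a^r .
\]

\begin{lemma}\label{l:cayley}
The complex $\mathcal C_p^\bullet$ is quasi-isomorphic to $\Omega^p_{X_0}[-p-2k]$, compatibly with wedge product by elements of $M$.
\end{lemma}

\begin{proof}
Locally $\vartheta=\sum f_i\eta_i$, so $d\vartheta=\sum(\eta_i\,df_i+f_i\,d\eta_i)$. Away from $X_0$, some $f_i$ is a unit and the complex is exact.

Near a point of $X_0$, Lemma \ref{l:smooth} shows that the forms $df_i,d\eta_i$ are part of a basis. It also shows that the functions $f_i,\eta_i$ form a regular sequence in $\cO_{A_0}[\eta_1,\dots,\eta_k]$. So $\bigoplus_p\mathcal C_p^\bullet$ is the Koszul complex of this sequence, tensored with the exterior algebra on the remaining $n$ basis elements. Its cohomology is
\[
\Omega^\bullet_{X_0}\wedge\bigwedge_{i=1}^k(df_i\wedge d\eta_i).
\]
A cohomology class is determined by its reduction modulo the regular sequence. The reduction of $df_i\wedge d\eta_i$ does not depend on the trivialization of $\cL_i$, so these local descriptions glue. The summand $\Omega^p_{X_0}$ has $r=p+2k$ and $|a|=k$, and therefore belongs to $\mathcal C_p^\bullet$.
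\end{proof}

\subsection{The complex on a stratum}
By Lemma \ref{l:sections}, the sections of $\bigoplus_p\mathcal C_p^\bullet$ over $A_\Delta$ depend only on $\sigma=\sigma(\Delta)$. They form the complex
\[
K(\sigma)=\bigoplus_{\tm=(m,a)}[\tm]\otimes\wedge^\bullet\tM_a,\qquad
\delta=\sum_{i=1}^k\alpha_i\wedge-,\qquad\alpha_i=\sum_{\rho\in\sigma_i}[\rho]\otimes\rho,
\]
where $\tm$ runs over the lattice points of the cone $\sigma$. For $\sigma'\subseteq\sigma$, the restriction map $K(\sigma)\to K(\sigma')$ kills the monomials outside $\sigma'$ and preserves the others.

Sorting the lattice points by their box elements gives a decomposition into subcomplexes
\[
K(\sigma)=\bigoplus_{\tau(u)\subseteq\sigma}K_u(\sigma).
\]
It is compatible with restriction, where we put $K_u(\sigma)=0$ if $\tau(u)\not\subseteq\sigma$.

\begin{proposition}\label{p:koszul}
There are isomorphisms $\bF_u^\bullet(\sigma)\otimes\CC\cong H^*(K_u(\sigma))$, compatible with restriction, with $\Gamma_u$, and up to sign with wedge product by $M$. The image of $\bF_u^j(\sigma)$ has
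\[
r=j+k+|J|,\qquad |a|=\age(u)+|J|.
\]
\end{proposition}

\begin{proof}
For $i\in I$, choose $\tilde e_i\in\tau_i$. For $i\in J$, choose any $\tilde e_i\in e_i+M$. For $\omega\in D^\bullet_I(\sigma)$, define
\[
c(\omega)=[u]\cdot\Big(\bigwedge_{i\in J}\alpha_i\Big)\wedge\tilde e_1\wedge\dots\wedge\tilde e_k\wedge\omega .
\]
Every monomial here has all $a_i>0$, so $c(\omega)\in K_u(\sigma)$. It has the stated degrees. It is killed by $\alpha_i$ for $i\in J$. For $i\in I$ and $\rho\in\sigma_i$, we have $(\rho-\tilde e_i)\wedge\omega=0$, so it is also killed by $\alpha_i$. Thus $c(\omega)$ is a cocycle.

The same identity shows that $c(\omega)$ does not depend on the choice of $\tilde e_i$ for $i\in I$. If $i\in J$ and we add $m\in M$ to $\tilde e_i$, then $c(\omega)$ changes by
\[
\pm\,\delta\Big([u]\cdot\bigwedge_{i'\in J\setminus\{i\}}\alpha_{i'}\wedge m\wedge\bigwedge_{i'\neq i}\tilde e_{i'}\wedge\omega\Big).
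\]
The element in parentheses lies in $K_u(\sigma)$, because it does not involve $e_i$ and all its monomials have $a_{i'}>0$ for $i'\neq i$. So the class of $c(\omega)$ is independent of all choices. It is therefore compatible with restriction and with $\Gamma_u$. Compatibility with the wedge product is clear.

It remains to find the kernel and image of $c$ on cohomology. Let $E_i\subseteq\tM_\CC$ be the span of $\sigma_i$. Put $M_i=M_{\sigma,i}\otimes\CC$, which is a hyperplane in $E_i$, and let $M'$ be a complement of $\bigoplus M_i$ in $M_\CC$. Then
\[
\tM_a=M'\oplus\bigoplus_{a_i>0}E_i\oplus\bigoplus_{a_i=0}M_i .
\]
Let $K_i=\CC[\,[\rho]:\rho\in\sigma_i\,]\otimes\wedge^\bullet E_i$, with differential $\alpha_i\wedge-$. Let $K_i'\subseteq K_i$ be the subcomplex of elements whose constant term lies in $\wedge^\bullet M_i$. Then
\[
K_u(\sigma)=[u]\otimes\wedge^\bullet M'\otimes\bigotimes_{i\in I}K_i\otimes\bigotimes_{i\in J}K_i'.
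\]

The complex $K_i$ is the Koszul complex of the variables $[\rho]$. Its cohomology is $\det E_i=\rho_i\wedge\det M_i$, for any $\rho_i\in\sigma_i$. This line injects into $K_i/K_i'\cong\rho_i\wedge(\wedge^\bullet M_i)$, on which the differential is zero. The connecting homomorphism therefore gives an isomorphism
\[
\wedge^\bullet M_i/\det M_i\xrightarrow{\ \sim\ }H^*(K_i'),\qquad\omega_i\longmapsto\alpha_i\wedge\rho_i\wedge\omega_i .
\]
Now take $\tilde e_i=\rho_i\in\sigma_i$ for all $i$. By the K\"unneth formula, $c$ induces an isomorphism onto $H^*(K_u(\sigma))$ from
\[
\wedge^\bullet M'\otimes\bigotimes_{i\in I}\det M_i\otimes\bigotimes_{i\in J}(\wedge^\bullet M_i/\det M_i)=\bF_u^\bullet(\sigma)\otimes\CC.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:A}}
Smoothness follows from Lemma \ref{l:smooth}. By Lemma \ref{l:rigid}, it suffices to prove the remaining assertions for $H^q(X_0,\Omega^p_{X_0})$. By Lemma \ref{l:cayley}, this group is $\mathbb H^{q+p+2k}(A_0,\mathcal C_p^\bullet)$.

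Tensor $\mathcal C_p^\bullet$ with the resolution
\[
0\longrightarrow\cO_{A_0}\longrightarrow\bigoplus_{\dim\Delta=0}\cO_{A_\Delta}\longrightarrow\bigoplus_{\dim\Delta=1}\cO_{A_\Delta}\longrightarrow\cdots.
\]
All terms of the resulting double complex are acyclic, by Lemma \ref{l:sections}. Its global sections are the $\Gamma$-invariant cellular cochains of $\mathcal T$ with coefficients in the part of $K(\sigma(\Delta))$ where $r-|a|=p+k$. They split as a direct sum over $u\in\Bx/\Gamma$. The summand of $u$ consists of the $\Gamma_u$-invariant cochains with coefficients in the same part of $K_u$.

By Proposition \ref{p:koszul}, this part of $K_u$ has cohomology in the single degree
\[
r_u=p+\age(u)+k+|J|,
\]
where it is $\bF_u^{p+\age(u)}\otimes\CC$. So the summand of $u$ contributes the cohomology of this sheaf on $B_u$ in degree
\[
q+p+2k-r_u=q+|I|-\age(u).
\]
This proves that $H^q(X_0,\Omega^p_{X_0})\cong\sH^{p,q}$.

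We now compute the Chern classes. Declaring $y_i$ to be flat defines a relative logarithmic connection on $\cL_i$ over $\widetilde\cA$, since the local generators are monomial multiples of $y_i$. By \eqref{e:action}, the element $\gamma$ changes this connection by the constant form $\pm\lambda_i\gamma$. So the Atiyah class of $\cL_i$ in $H^1(\cA,\cO_\cA)\otimes M$ is, up to sign, the image of
\[
\lambda_i=\sum_j\lambda_{ij}\otimes m_j\in H^1(\Gamma,\ZZ)\otimes M .
\]
Our identifications respect the wedge product with $m_j$, by Lemma \ref{l:cayley} and Proposition \ref{p:koszul}. Cup product with $\lambda_{ij}$ is the connecting homomorphism obtained by tensoring with the extension of trivial $\Gamma$-modules defined by $\lambda_{ij}$. Every step above commutes with tensoring by a finite-dimensional $\Gamma$-module, so this cup product is respected as well. Hence $c_1(\cL_i)$ corresponds to $\sL_i$, up to the constants of Remark \ref{r:signs}. \qed

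\section{The vanishing cohomology of the mirror}\label{s:B}

In this section we prove Theorem \ref{t:B}. We fix $u\in\Bx$, with $\tau$, $I$, $J$ as before, and put $l=|J|$.

\subsection{The Hodge type of the stalks}

\begin{lemma}\label{l:type}
Let $\sigma\supseteq\tau$ be full, and let $d=\dim O_\sigma$. Then $H_c^{d+l+j}(O_\sigma,\Phi_u)$ is pure of type $(j,j)$.
\end{lemma}

\begin{proof}
Put $E=\CC^{\sigma\setminus\tau}$ and $f=\sum_{i\in J}\prod_{\rho\in\sigma_i}z_\rho$. By \eqref{e:chart}, the restriction of $\Phi_u$ to $O_\sigma$ is constant, with fibre the stalk $(\Phi_f)_0$. The group $H^{d+j}_c(O_\sigma,\QQ)$ has type $(j,j)$. So it suffices to show that $H^{l+j}(\Phi_f)_0$ has type $(j,j)$. This is clear if $l=0$. Assume that $l>0$. By Hodge symmetry, it is enough to show that $\gr_F^p$ vanishes for $p\neq j$.

There are natural morphisms of complexes of mixed Hodge structures
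\[
\psi_t(Rf_*\QQ)\longrightarrow R\Gamma(f^{-1}(0),\psi_f\QQ)\longrightarrow(\psi_f\QQ)_0,
\]
where $t$ is the coordinate on the target of $f$. The first is obtained by compactifying $f$ and using proper direct image and adjunction. The composite is the restriction from the global Milnor fibre to the local one. It is an isomorphism, because $f$ is weighted homogeneous with positive weights. The dimensions of the $\gr_F^p$ do not change on passing to the limit of an admissible variation. Hence
\[
\dim\gr_F^pH^r(\Phi_f)_0=\dim\gr_F^p\widetilde H^{r-1}(f^{-1}(1)).
\]

Choose $\rho_i\in\sigma_i$ for $i\in J$, and write $f=\sum z_{\rho_i}f_i$. Let $E'$ be the space of the coordinates other than the $z_{\rho_i}$, and let $Z\subseteq E'$ be the common zero locus of the monomials $f_i$. The projection $f^{-1}(1)\to E'\setminus Z$ is a bundle of affine spaces, so
\[
\widetilde H^{r-1}(f^{-1}(1))\cong H^r_Z(E').
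\]
The $f_i$ involve disjoint sets of variables. By the K\"unneth formula, with $r_i=|\sigma_i|-1$,
\[
H^*_Z(E')\cong\bigotimes_{i\in J}H^*\big(\CC^{r_i},(\CC^*)^{r_i}\big).
\]
In degree $j_i+1$, the $i$th factor is $\widetilde H^{j_i}((\CC^*)^{r_i})$, which has type $(j_i,j_i)$. So $H^{l+j}_Z(E')$ has type $(j,j)$.
\end{proof}

\subsection{The moment map}
Let $\bS=\tM_\RR/\tM$ be the compact torus of $\tY$, and let $\bS_0=M_\RR/M$. The subtorus $\bS_0$ preserves each $v_i$ and commutes with $\Gamma$.

For a full cone $\sigma$, the moment map identifies $V(\sigma)/\bS$ with the polytope $P_\sigma$, face by face \cite[\S 4.2]{Ful}. So $\tY_0/\bS$ is a regular cell complex with the same face poset as $\mathcal P$. The group $\Gamma$ acts freely on the cells. By induction on the skeleta, we may choose a $\Gamma$-equivariant cellular homeomorphism $\tY_0/\bS\cong N_\RR$. We obtain a proper map $\mu:\tY_0\to N_\RR$, for which $O_\sigma$ is the preimage of the relative interior of $P_\sigma$. It induces a map $\mu:Y_{u,0}\to B_u$.

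For $m\in M$, the action of the circle generated by $m$ defines an operator $\iota_m$ of degree $-1$ on the cohomology of any $\bS_0$-invariant pair. It is given by
\[
\mathrm{act}^*(x)=1\otimes x+[d\theta]\otimes\iota_mx,
\]
where $\theta\in\RR/\ZZ$ is the coordinate on the circle. The action preserves $w$ and $\mu$, so the same formula defines a morphism $\iota_m:R\mu_*\Phi_u\to R\mu_*\Phi_u[-1]$.

\begin{proposition}\label{p:push}
There are $\Gamma_u$-equivariant isomorphisms $R^{l+j}\mu_*\Phi_u\cong\bG_u^j$. Up to a sign depending only on $j$ and $l$, they take $\iota_m$ to contraction with $m$.
\end{proposition}

\begin{proof}
Let $\sigma\supseteq\tau$ be full, and put
\[
U=U_\sigma\cap V(\tau),\qquad U^-=U\cap\{\re w<0\},\qquad U_i^-=U\cap\{\re v_i<0\}.
\]
For $K\subseteq J$, put $U_K^-=\bigcap_{i\in K}U_i^-$, with $U^-_\emptyset=U$.

In the chart \eqref{e:chart}, the pair $(U,U^-)$ is the product of $O_\sigma$ with a pair that is invariant under a scaling with positive weights. For $\xi$ in the relative interior of $P_\sigma$, the fibre $\mu^{-1}(\xi)$ is a coset of the compact torus in $O_\sigma$. By \eqref{e:half} and proper base change, restriction therefore gives an isomorphism
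\[
H^r(U,U^-)\xrightarrow{\ \sim\ }(R^r\mu_*\Phi_u)_\xi .
\]
The preimage of the open star of this cell is $U\cap\tY_0$. So $R^r\mu_*\Phi_u$ is constructible for $\mathcal P$, and its generization maps are the restrictions from $U_\sigma$ to $U_{\sigma'}$.

Now consider the maps
\begin{equation}\label{e:zigzag}
\wedge^jN_\QQ=H^j(\bS_0)\xleftarrow{\ o^*\ }H^j(U_J^-)\xrightarrow{\ \partial\ }H^{l+j}\Big(U,\bigcup_{i\in J}U_i^-\Big)\xrightarrow{\ \mathrm{res}\ }H^{l+j}(U,U^-).
\end{equation}
Here $o:\bS_0\to U_J^-$ is any orbit map, and $\partial$ is the iterated boundary map. Explicitly, $\partial$ is obtained by applying $R\Hom(-,\QQ_U)$ to the tensor product of the morphisms $\QQ_{U\setminus U_i^-}\to\QQ_{U_i^-}[1]$. The space $U_J^-$ is connected, so all orbit maps are homotopic. Hence the three maps commute with restriction to smaller charts, with $\Gamma_u$, and up to sign with $\iota_m$. On $H^*(\bS_0)$, the operator $\iota_m$ is contraction with $m$. We compute the three maps in the chart \eqref{e:chart}, where we may ignore $G_\sigma$.

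For $i\in J$, the subset $\{\re v_i<0\}$ of $\CC^{\sigma_i}$ retracts onto an orbit of the compact torus $\bS_i$ that preserves $v_i$. We have $H_1(\bS_i,\QQ)=M_{\sigma,i}$. The factors $\CC^{\sigma_i\setminus\tau_i}$ with $i\in I$ are contractible. Thus
\[
H^*(U_J^-)=H^*(O_\sigma)\otimes\bigotimes_{i\in J}H^*(\bS_i),
\]
and $o$ induces the projection $M_\QQ\to M_\QQ/M_{\sigma,I}$ on $H_1$. So $o^*$ is injective, with image $\wedge^\bullet M_{\sigma,I}^\perp$.

By the K\"unneth formula, $\partial$ is, up to sign, the tensor product of the identity of $H^*(O_\sigma)$ with the boundary maps
\[
H^*(\bS_i)\longrightarrow H^{*+1}(\CC^{\sigma_i},\{\re v_i<0\})=\widetilde H^*(\bS_i).
\]
Each of these is surjective with kernel $H^0(\bS_i)$. So $\partial$ is surjective, and $o^*$ identifies its kernel with $\sum_{i\in J}\wedge^\bullet M^\perp_{\sigma,I\cup\{i\}}$.

Finally, $\mathrm{res}$ is an isomorphism. This is a case of the Sebastiani--Thom theorem \cite{Mas}, and it can be checked directly. Let $K\subseteq J$ be non-empty and choose $i\in K$. Multiplying one coordinate of $\CC^{\sigma_i}$ by a real number $c\geq1$ preserves both $U_K^-$ and $U_K^-\cap U^-$. For large $c$, it moves any given compact subset of the first set into the second. So the inclusion $U_K^-\cap U^-\subseteq U_K^-$ is an isomorphism on homology. By Mayer--Vietoris, the same holds for $U^-\subseteq\bigcup U_i^-$.

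Thus \eqref{e:zigzag} identifies $H^{l+j}(U,U^-)$ with $\bG_u^j(\sigma)$, compatibly with all the required structures.
\end{proof}

\begin{proposition}\label{p:degen}
The Leray spectral sequence of $\mu$ with coefficients in $\Phi_u$ degenerates at $E_2$. The mixed Hodge structure $H^*(Y_{u,0},\Phi_u)$ is of Hodge--Tate type, its weight filtration is the Leray filtration up to reindexing, and
\[
\gr^W_{2j}H^{d+l+j}(Y_{u,0},\Phi_u)\cong H^d(B_u,\bG_u^j).
\]
\end{proposition}

\begin{proof}
Filter $Y_{u,0}$ by the unions of the orbits of dimension at most $d$. This is a filtration by closed subvarieties, so we obtain a spectral sequence of mixed Hodge structures
\[
E_1^{d,l+j}=\bigoplus_{\dim O_\sigma=d}H_c^{d+l+j}(O_\sigma,\Phi_u)\ \Longrightarrow\ H^{d+l+j}(Y_{u,0},\Phi_u).
\]
The sum runs over the full cones $\sigma\supseteq\tau$ modulo $\Gamma_u$.

The filtration is also the preimage under $\mu$ of the filtration by skeleta. Since $R\mu_*\Phi_u$ is constructible for $\mathcal P$, the row $E_1^{\bullet,l+j}$ is the cellular cochain complex of $R^{l+j}\mu_*\Phi_u$. From $E_2$ onwards the spectral sequence is the Leray spectral sequence; see for instance \cite[\S 3]{Ara}. By Proposition \ref{p:push},
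\[
E_2^{d,l+j}=H^d(B_u,\bG_u^j).
\]
By Lemma \ref{l:type}, this row is pure of type $(j,j)$. All later differentials join different rows, so they vanish. The successive quotients of the resulting filtration on $H^r(Y_{u,0},\Phi_u)$ are pure of Tate type, with weights increasing as $d$ decreases. So this filtration is the weight filtration.
\end{proof}

\subsection{Monodromy}

\begin{proposition}\label{p:mono}
The monodromy of $H^*(Y_{u,0},\Phi_u)$ around $s_i=0$ is
\[
\exp\Big(\pm\sum_j\mu^*\lambda_{ij}\cup\iota_{m_j}\Big),
\]
with a sign that is independent of $i$.
\end{proposition}

\begin{proof}
The group $\Gamma$ acts freely and properly on $\tY^\circ/\bS$. A partition of unity therefore gives a continuous $\bS$-invariant function $\chi:\tY^\circ\to M_\RR$ with
\[
\chi(\gamma y)=\chi(y)+\lambda_i\gamma .
\]
For $\theta\in\RR$, let $h_\theta(y)$ be the translate of $y$ by the element $\theta(e_i+\chi(y))$ of $\bS$. This is a homeomorphism that preserves every torus orbit, and its inverse is $h_{-\theta}$. It commutes with $\Gamma$, because
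\[
\gamma(e_i+\chi(y))=e_i+\lambda_i\gamma+\chi(y)=e_i+\chi(\gamma y).
\]
It multiplies $v_i$ by $\exp(2\pi\sqrt{-1}\,\theta)$ and preserves the other $v_{i'}$. By \eqref{e:half}, the maps $h_\theta$ with $0\leq\theta\leq1$ trivialize the vanishing cohomology along the loop $s_i=\exp(2\pi\sqrt{-1}\,\theta)$. So the monodromy is $h_1^*$ or its inverse, according to convention.

Write $\chi=\sum\chi_jm_j$. Since $e_i$ is a lattice vector, $h_1$ is the composite of the commuting translations $h^{(j)}$ by $\chi_jm_j\in\bS_0$. The function $\chi_j$ descends to a map $Y_u\to\RR/\ZZ$, whose class on $Y_{u,0}$ is $\mu^*\lambda_{ij}$. The map $h^{(j)}$ is the composite of $(\chi_j,\mathrm{id}):Y_u\to\RR/\ZZ\times Y_u$ with the action of the circle generated by $m_j$. By the definition of $\iota_{m_j}$,
\[
(h^{(j)})^*=1+\mu^*\lambda_{ij}\cup\iota_{m_j}.
\]
The operators $\iota_{m_j}$ anticommute with one another. They also anticommute with cup product by degree-one classes pulled back from $B_u$. So the operators $\mu^*\lambda_{ij}\cup\iota_{m_j}$ commute and have square zero. Taking the product over $j$ gives the formula.
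\end{proof}

\subsection{Proof of Theorem \ref{t:B}}
Proposition \ref{p:degen} shows that $H^*_\orb(Y,w)$ is of Hodge--Tate type. By Definition \ref{d:orb}, the sector $u$ contributes to $\gr^W_{2p}H^{p+q}_\orb(Y,w)$ the group
\[
\gr^W_{2j}H^{p+q+2k-2\age(u)}(Y_{u,0},\Phi_u),\qquad j=p+k-\age(u).
\]
By Proposition \ref{p:degen}, this is $H^d(B_u,\bG_u^j)$, where
\[
d=p+q+2k-2\age(u)-l-j=q+|I|-\age(u).
\]
This is the summand of $u$ in $\check\sH^{p,q}$.

The Leray spectral sequence is functorial in $R\mu_*\Phi_u$, and it is a module over $H^*(B_u)$. So the operator $\sum_j\mu^*\lambda_{ij}\cup\iota_{m_j}$ preserves the total degree and raises the Leray degree $d$ by one. By Proposition \ref{p:degen}, it lowers the weight by two. By Proposition \ref{p:push}, it induces $\check\sL_i$ on the graded pieces, up to the signs of Remark \ref{r:signs}. Proposition \ref{p:mono} identifies this operator with $\pm\sN_i$, which completes the proof. \qed

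\end{document}
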